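\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathcal T}
\newcommand{\PF}{\mathcal P}
\newcommand{\eu}{\mathrm e}

\begin{document}

\title[Stable bijections between parking functions and trees]
{A classification of stable bijections between $G$-parking functions and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chebikin and Pylyavskyy showed that every proper set of tree orders on a
digraph $G$ gives a bijection between spanning trees and parking functions,
for $G$ and for all of its spanning subgraphs. We replace properness by a
necessary and sufficient condition. More generally, we classify all families
of bijections in which deleting an edge outside a tree leaves its parking
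function unchanged or lowers one entry by one. For the complete graph, which
has $N=(n+1)^{n-1}$ spanning trees, there are $n^{(1+o(1))N}$ such families.
All versions of the burning algorithm together produce $n^{(\gamma+o(1))N}$ of
them, where $\gamma=\eu^{1/\eu-1}=0.531\ldots$.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $(b_1,\dots,b_n)$ of non-negative integers is a classical
\emph{parking function} if, for each $p\le n$, at least $p$ of its entries are
less than $p$. There are $(n+1)^{n-1}$ such sequences, as many as there are
trees on $n+1$ labeled vertices; see \cite{Stan}.

Postnikov and Shapiro \cite{Post} extended this equality to an arbitrary
digraph $G$ on $\{0,\dots,n\}$. They call $(b_1,\dots,b_n)$ a
\emph{$G$-parking function} if every non-empty set $U\subseteq\{1,\dots,n\}$
has a vertex $j$ that sends more than $b_j$ edges to the complement of $U$. A
\emph{spanning tree} is a choice of one edge out of each of $1,\dots,n$ that
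creates no directed cycle. The set $\PF_G$ of $G$-parking functions and the
set $\T_G$ of spanning trees have the same size. The classical case is that of
the complete digraph $K_{n+1}$.

Chebikin and Pylyavskyy \cite[Theorem 2.1]{CP} obtained a bijection
$\T_G\to\PF_G$ from every \emph{proper set of tree orders}. Kosti\'c and Yan
\cite{KY} enlarged this family by means of choice functions. For undirected
graphs, other bijections are given in \cite{Cori} and \cite{PYY}, and Frizzell
\cite{Friz} introduced a general construction, the tree growing sequences. Each
of these bijections is a version of Dhar's burning algorithm \cite{Dhar}: the
tree is grown from the root, and some strategy decides which edge is tried
next.

These constructions share a property that does not refer to any algorithm.
They give a bijection for every spanning subgraph of $G$, and deleting an edge
outside a tree either leaves the parking function of the tree unchanged or
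lowers one entry by one. We call a family of bijections with this property
\emph{stable}.

In this paper we classify the stable families (Theorem \ref{main}). Each of
them counts the edges in a set $F(T)$ attached to the tree $T$, and the sets
$F(T)$ that occur are described by one condition on pairs of trees. In
particular, we find exactly which sets of tree orders satisfy the conclusion
of the theorem of Chebikin and Pylyavskyy on all spanning subgraphs (Corollary
\ref{orders}). We then compare the new family with the known ones for
$G=K_{n+1}$. With $N=(n+1)^{n-1}$ and $\gamma=\eu^{1/\eu-1}=0.531\ldots$,
Theorems \ref{count}, \ref{burncount} and \ref{ordercount} give the following
numbers of bijections.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
proper sets of tree orders, choice functions & $n^{o(N)}$\\
sets of tree orders allowed by Corollary \ref{orders} & at least $n^{(1/2-o(1))N}$\\
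all burning strategies & $n^{(\gamma+o(1))N}$\\
all stable families & $n^{(1+o(1))N}$
\end{tabular}
\end{center}
Thus almost no stable family comes from the burning algorithm.

The closest results outside the theory of parking functions concern unique
sink orientations. If $G$ is acyclic, then $\T_G$ is a product set, and the
implication (iii)$\Rightarrow$(ii) of Theorem \ref{main} amounts to the theorem
of G\"artner, Morris and R\"ust \cite{GMR} that the refined index of a unique
sink orientation of a grid is a bijection. For cubes, this fact and a pairwise
criterion are due to Szab\'o and Welzl \cite{SW}. Chalopin, Chepoi, Moran and
Warmuth \cite{CCMW} extended them to ample subsets of the cube. Matou\v sek
\cite{Mat} proved that the $m$-cube has $m^{\Theta(2^m)}$ unique sink
orientations. Partitions of subgraphs into intervals, as in (iii), are
classical in the study of the Tutte polynomial; see \cite{GS}.

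\section{The stable families of bijections}\label{bijections}

Let $G$ be a digraph on $\{0,\dots,n\}$ that has a spanning tree. Multiple
edges are allowed, and loops are not. Edges out of $0$ play no role, so we let
$E$ be the set of the other edges. For $A\subseteq E$, write $A_j$ for the set
of edges of $A$ going out of $j$. We identify a set $H\subseteq E$ with the
spanning subgraph that it forms.

Suppose that a bijection $\Theta_H:\T_H\to\PF_H$ is given for every
$H\subseteq E$. The family $(\Theta_H)$ is \emph{stable} if, for all
$T\in\T_H$ and $e\in H\setminus T$, the difference
$\Theta_H(T)-\Theta_{H-e}(T)$ is zero or a standard basis vector. We make no
assumption on which basis vector it is.

Let $e_j(T)$ be the edge of $T\in\T_G$ going out of $j$, and for $e\in E_j$
let $T^e$ be the result of replacing $e_j(T)$ by $e$. A \emph{$j$-line} is a
maximal set of spanning trees that have the same edges outside $E_j$. Two
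distinct trees in a common line are \emph{adjacent}.

A \emph{rule} $F$ assigns to each $T\in\T_G$ a set
$F(T)\subseteq E\setminus T$ such that $T^e\in\T_G$ for all $e\in F(T)$. We
write $F_j(T)$ for $F(T)\cap E_j$ and put
$$
\Theta^F_H(T)=\bigl(|F_1(T)\cap H|,\dots,|F_n(T)\cap H|\bigr)
\qquad (T\in\T_H).
$$
A vertex $j$ \emph{separates} the trees $T$ and $T'$ if
$$
F_j(T)\cup\{e_j(T)\}\subseteq F_j(T')
\quad\text{or}\quad
F_j(T')\cup\{e_j(T')\}\subseteq F_j(T).
$$
In this case $e_j(T)\ne e_j(T')$, and the $j$-th entries of $\Theta^F_H(T)$
and $\Theta^F_H(T')$ differ for every $H\supseteq T\cup T'$. The rule is
\emph{separating} if any two distinct spanning trees are separated by some
vertex.

\begin{theorem}\label{main}
The following conditions on a rule $F$ are equivalent:
\begin{enumerate}
\item[(i)] $F$ is separating;
\item[(ii)] $\Theta^F_H$ is a bijection from $\T_H$ to $\PF_H$ for every
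$H\subseteq E$;
\item[(iii)] whenever $\T_H$ is non-empty, exactly one $T\in\T_H$ satisfies
$F(T)\cap H=\emptyset$.
\end{enumerate}
The map $F\mapsto(\Theta^F_H)$ is a one-to-one correspondence between
separating rules and stable families. A stable family is determined by its
member $\Theta_G$.
\end{theorem}

\begin{proof}
We regard $T$ as the tuple $(e_1(T),\dots,e_n(T))$. For a set $X$ of
$n$-tuples, let $\varepsilon_j(X)$ be the number of unordered pairs in $X$
that differ in the $j$-th coordinate only. We first look at a single line.

\begin{lemma}\label{line}
Let $F$ be separating. Every $j$-line $L$ has a total order $<_F$ such that
$F_j(T)=\{e_j(S): S\in L,\ S<_FT\}$ for $T\in L$. Consequently,
$$
\sum_{T\in\T_H}|F_j(T)\cap H|=\varepsilon_j(\T_H).
$$
\end{lemma}

\begin{proof}
Two trees of $L$ can be separated only by $j$. Hence the sets $F_j(T)$,
$T\in L$, form a strict chain, which orders $L$. If $S<_FT$, then
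$e_j(S)\in F_j(T)$ and $e_j(T)\notin F_j(S)$. By the definition of a rule,
every edge of $F_j(T)$ is $e_j(S)$ for some $S\in L$. This proves the first
claim. The sum counts each pair of trees of $\T_H$ in a common $j$-line once,
at its larger member.
\end{proof}

Next we recall the burning algorithm in a general form. At the start only the
vertex $0$ is \emph{burnt}. An edge is \emph{available} if it has not been
examined and goes from an unburnt vertex to a burnt one. As long as there is
an available edge, a \emph{burning strategy} chooses one to examine, and this
choice is an arbitrary function of the previous steps. The edge is either
\emph{accepted}, in which case its tail burns, or \emph{rejected}.

The \emph{run on} $T\in\T_G$ accepts an examined edge if and only if it lies
in $T$. It burns all vertices, because $T$ has an edge leaving every non-empty
subset of $\{1,\dots,n\}$. Let $F^0(T)$ be the set of rejected edges. Every
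edge of $F^0_j(T)\cup\{e_j(T)\}$ ends at a vertex that burns before $j$.
Therefore
\begin{equation}\label{box}
\text{any choice of one edge from each $F^0_j(T)\cup\{e_j(T)\}$ is a spanning tree.}
\end{equation}
In particular $F^0$ is a rule, which we call a \emph{burning rule}. The
argument for (ii) in the next lemma is the usual one; compare
\cite{CP,Friz,KY}.

\begin{lemma}\label{burn}
Every burning rule $F^0$ satisfies \textup{(i)} and \textup{(ii)}.
\end{lemma}

\begin{proof}
Consider the first step at which the runs on $T$ and $T'$ differ. Say an edge
$e\in E_j$ is accepted for $T$ and rejected for $T'$. Then
$F^0_j(T)\cup\{e\}\subseteq F^0_j(T')$. So (i) holds, and $\Theta^{F^0}_H$ is
injective.

Let $T\in\T_H$, and let $j$ be the first vertex of a set $U$ to burn in the
run on $T$. All edges of $(F^0_j(T)\cap H)\cup\{e_j(T)\}$ end outside $U$.
Hence $\Theta^{F^0}_H(T)\in\PF_H$.

Given $b\in\PF_H$, accept an examined edge $e\in E_j$ if and only if $e\in H$
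and exactly $b_j$ edges of $H_j$ have been rejected. If the process stopped
with a non-empty unburnt set $U$, each $j\in U$ would send at most $b_j$ edges
of $H$ out of $U$, which is impossible. So the accepted edges form a tree
$T\in\T_H$, the process is the run on $T$, and $\Theta^{F^0}_H(T)=b$.
\end{proof}

\begin{lemma}\label{zero}
Conditions \textup{(ii)} and \textup{(iii)} are equivalent.
\end{lemma}

\begin{proof}
If $\T_H$ is non-empty, then $0\in\PF_H$, so (ii) implies (iii). Assume (iii),
and delete the edges of $H$ independently, those of $H_j$ with probability
$q_j$. The event that a spanning tree survives is the disjoint union, over
$T\in\T_H$, of the events that $T$ survives and all of $F(T)\cap H$ is deleted.
Its probability is
$$
\prod_{j=1}^n(1-q_j)\cdot\sum_{T\in\T_H}\ \prod_{j=1}^nq_j^{|F_j(T)\cap H|}.
$$
Thus the multiset of values of $\Theta^F_H$ is the same for all rules
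satisfying (iii). Burning rules are among them, so this multiset is $\PF_H$.
\end{proof}

\begin{lemma}\label{necessary}
Condition \textup{(ii)} implies \textup{(i)}.
\end{lemma}

\begin{proof}
Suppose that no vertex separates $T\ne T'$. For each $j$ we find a set
$H_j\subseteq E_j$ that contains $a=e_j(T)$ and $a'=e_j(T')$ and meets $F(T)$
and $F(T')$ in equally many edges. The set $\{a,a'\}$ will do unless exactly
one of $a\in F(T')$ and $a'\in F(T)$ holds, say the first. In that case, since
$j$ does not separate the trees, there is an edge
$x\in F_j(T)\setminus F_j(T')$, and we take $H_j=\{a,a',x\}$. For
$H=\bigcup_jH_j$ we get $\Theta^F_H(T)=\Theta^F_H(T')$, contrary to (ii).
\end{proof}

\begin{lemma}\label{sufficient}
Condition \textup{(i)} implies \textup{(ii)}.
\end{lemma}

\begin{proof}
We use the push down operation of extremal set theory; see \cite{CM} for its
role in product sets. Put $X_0=\T_H$. To obtain $X_m$ from $X_{m-1}$, group
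the tuples that agree outside the $m$-th coordinate, and in each group of size
$s$ replace the $m$-th coordinates by $0,\dots,s-1$. Let $j\ne m$. Consider
two groups, of sizes $s$ and $s'$, whose fixed coordinates differ only at $j$.
They contribute at most $\min(s,s')$ to $\varepsilon_j$ before the operation,
and exactly $\min(s,s')$ after it. Hence
$\varepsilon_j(X_m)\ge\varepsilon_j(X_{m-1})$.

Let $F$ be separating, write $b_j(T)=|F_j(T)\cap H|$, and define
$$
\varphi_m(T)=\bigl(b_1(T),\dots,b_m(T),e_{m+1}(T),\dots,e_n(T)\bigr).
$$
Each $\varphi_m$ is injective on $\T_H$, because both $e_j$ and $b_j$ differ
at a separating vertex $j$. We show by induction that $\varphi_m(\T_H)=X_m$.
This is clear for $m=0$. Assume it for $m-1$, and identify $\T_H$ with
$X_{m-1}$ by means of $\varphi_{m-1}$. Since $\varphi_m$ is injective, $b_m$
takes distinct values on each group. On a group of size $s$ these values add
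up to at least $\binom s2$. Therefore
$$
\sum_{T\in\T_H}b_m(T)\ \ge\ \varepsilon_m(X_{m-1})\ \ge\ \varepsilon_m(X_0)
\ =\ \sum_{T\in\T_H}b_m(T),
$$
by Lemma \ref{line}. Equality forces the values on every group to be
$0,\dots,s-1$, so $\varphi_m(\T_H)=X_m$.

Thus $\Theta^F_H=\varphi_n$ is a bijection onto $X_n$, a set that does not
depend on $F$. Taking a burning rule for $F$ shows that $X_n=\PF_H$.
\end{proof}

The family of a separating rule is clearly stable. It remains to see that
there are no other stable families.

\begin{lemma}\label{rigid}
Every stable family $(\Theta_H)$ equals $(\Theta^F_H)$ for some rule $F$.
\end{lemma}

\begin{proof}
Let $L$ be a $j$-line, let $A\subseteq L$ be non-empty, and let $H(A)$ be the
union of the trees in $A$. Then $\T_{H(A)}=A$. An entry of a parking function
is less than the out-degree of its vertex. So $\Theta_{H(A)}(T)$ vanishes
outside the $j$-th coordinate, and that coordinate is a bijection
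$r_A:A\to\{0,\dots,|A|-1\}$. Let $A'$ be obtained by removing one tree from
$A$. If $S,T\in A'$ and $r_A(S)<r_A(T)$, then stability gives
$$
r_{A'}(S)\le r_A(S)\le r_A(T)-1\le r_{A'}(T).
$$
By induction, every $r_A$ orders $A$ in the same way as $r_L$ does. Define a
rule by $F_j(T)=\{e_j(S): S\in L,\ r_L(S)<r_L(T)\}$ for $T\in L$.

Now let $T\in\T_H$, let $L$ be its $j$-line, and put $A=L\cap\T_H$. Since
$H(A)\subseteq H$, stability gives
\begin{equation}\label{ineq}
\Theta_H(T)_j\ \ge\ r_A(T)\ =\ |F_j(T)\cap H|.
\end{equation}
Sum over $T\in\T_H$. The right side adds up to $\varepsilon_j(\T_H)$. The left
side adds up to $\sum_{b\in\PF_H}b_j$, which also equals $\varepsilon_j(\T_H)$,
by Lemmas \ref{line} and \ref{burn} applied to a burning rule. Hence
\eqref{ineq} is always an equality.
\end{proof}

The rule in Lemma \ref{rigid} satisfies (ii), so it is separating. By Lemma
\ref{line}, the $j$-th coordinate of $\Theta^F_G$ determines the order $<_F$
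on every $j$-line, and these orders determine $F$. This completes the proof of
Theorem \ref{main}.
\end{proof}

In view of the last assertion of the theorem, we also refer to a stable family
as a \emph{stable bijection} between $\T_G$ and $\PF_G$.

\section{Examples}\label{examples}

We start with the setting of \cite{CP}. Fix an order on each set of parallel
edges. A \emph{set of tree orders} $\Pi$ assigns to each $T\in\T_G$ a total
order $\pi(T)$ of the vertices in which every vertex $j\neq0$ comes after its
\emph{parent}, the head of $e_j(T)$. Order $E_j$ according to the positions of
the heads in $\pi(T)$, breaking ties by the fixed orders, and let
$F^\Pi_j(T)$ consist of the edges that precede $e_j(T)$. These edges end at
vertices that precede $j$, so $F^\Pi$ is a rule. The map $\Theta_{\Pi,H}$ of
\cite{CP} is $\Theta^{F^\Pi}_H$. We call $\Pi$ \emph{separating} if $F^\Pi$ is
separating. Theorem \ref{main} gives the following.

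\begin{corollary}\label{orders}
The map $\Theta_{\Pi,H}$ is a bijection from $\T_H$ to $\PF_H$ for every
spanning subgraph $H$ of $G$ if and only if $\Pi$ is separating.
\end{corollary}

If $\Pi$ is proper in the sense of \cite{CP}, then $\pi(T)$ and $\pi(T')$
agree on every common subtree of $T$ and $T'$ rooted at $0$. An example is the
ordering by distance to the root, with ties broken by label. Let us check that
a proper set is separating, so that Corollary \ref{orders} contains
\cite[Theorem 2.1]{CP}. For $T\ne T'$, let $t$ be the largest common subtree
whose vertices form an initial segment of both orders. Let $u$ and $u'$ be the
next vertices in $\pi(T)$ and $\pi(T')$. The edges $e=e_u(T)$ and
$e'=e_{u'}(T')$ are distinct. They cannot both lie in $T\cap T'$, since the
orders would then disagree on the common subtree $t+e+e'$. Say $e\notin T'$.
The edges from $u$ to $t$, among them $e$, come first in both orders on $E_u$,
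and they come in the same sequence. Hence $u$ separates $T$ and $T'$.

Our second example shows why subgraphs appear in Corollary \ref{orders}. Let
$G$ have vertices $0$ and $x_k,y_k,z_k$ for $1\le k\le m$, and edges
$(x_k,0)$, $(y_k,0)$, $(z_k,x_k)$, $(z_k,y_k)$. A spanning tree is a vector
$s\in\{0,1\}^m$, where $s_k=0$ if the parent of $z_k$ is $x_k$. A parking
function is a vector $b\in\{0,1\}^m$ of values at $z_1,\dots,z_m$. By choosing
the relative order of each pair $x_k,y_k$ we can send any tree to any parking
function. So each of the $(2^m)!$ bijections has the form $\Theta_{\Pi,G}$,
and bijectivity on this graph alone carries no structure. The stable ones are
those for which any $s\ne s'$ have an index $k$ with $s_k\ne s'_k$ and
$b_k\ne b'_k$. This is the criterion of \cite{SW} for unique sink orientations
of the cube. In particular, inverting a general stable bijection includes the
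problem of finding the sink of such an orientation, and we do not claim a fast
inversion algorithm.

For $m=3$, with indices modulo $3$, put
$$
b_k\equiv s_k+g_k(s)\pmod 2,\qquad g_k(s)=s_{k+1}(1-s_{k+2}).
$$
This map is stable, because any $s\ne s'$ have an index $k$ with
$s_k\neq s'_k$ and $g_k(s)=g_k(s')$. If they differ in one place, take that
place. If they differ in two places, say $1$ and $2$, take $k=1$ when $s_3=1$
and $k=2$ when $s_3=0$. If they differ in all places, take $k$ with
$s_{k+1}=s_{k+2}$. On the other hand, in a burning strategy the first examined
edge out of $\{z_1,z_2,z_3\}$ is the same for all trees, which makes
$b_k-s_k$ constant modulo $2$ for some $k$. So this bijection comes from tree
orders but from no burning strategy.

When the edge multiplicities are generic, bijectivity on one graph already
forces the condition of Corollary \ref{orders}. Let $G$ have no multiple
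edges, and form $G^w$ by replacing each edge $e$ with $w(e)\ge1$ parallel
edges. A set of tree orders on $G$ induces one on $G^w$.

\begin{proposition}
Suppose that, for each $j$, distinct subsets of $E_j$ have distinct total
weights. Then $\Theta_{\Pi,G^w}$ is a bijection from $\T_{G^w}$ to $\PF_{G^w}$
if and only if $\Pi$ is separating on $G$.
\end{proposition}

\begin{proof}
Suppose that $\Pi$ is separating on $G$. Lifts of distinct trees are separated
by the same vertex as the trees themselves. Two lifts of one tree are
separated by any vertex at which they differ. So $\Theta_{\Pi,G^w}$ is a
bijection.

For the converse, consider the multilinear polynomial
$$
R_\Pi=\sum_{T\in\T_G}\ \prod_{e\in F^\Pi(T)}x_e\prod_{e\in T}(1-x_e).
$$
The substitution $x_e=q_j^{w(e)}$ for $e\in E_j$ turns it into
$\prod_j(1-q_j)$ times the generating function of the values of
$\Theta_{\Pi,G^w}$. By the hypothesis on $w$, this substitution is injective
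on multilinear polynomials. So if $\Theta_{\Pi,G^w}$ is a bijection, then
$R_\Pi=R_{\Pi'}$ for any proper set $\Pi'$. Setting $x_e=0$ on $H$ and $x_e=1$
elsewhere counts the trees $T\in\T_H$ with $F^\Pi(T)\cap H=\emptyset$. Hence
$F^\Pi$ inherits condition (iii) from $F^{\Pi'}$.
\end{proof}

\section{The number of stable bijections}\label{number}

Let $s(G)$ be the number of stable bijections, or equivalently of separating
rules, and let $N=|\T_G|$. Logarithms are natural unless a base is shown. We
use the fact that there are $km^{m-k-1}$ rooted forests on $m$ labeled
vertices with $k$ prescribed roots \cite{Stan}.

\begin{theorem}\label{count}
For every $G$ we have $s(G)\le\prod_{b\in\PF_G}(1+b_1+\dots+b_n)$. There is a
constant $C$ such that, for $n\ge2$ and $N=(n+1)^{n-1}$,
$$
\Bigl(\frac{n+1}{2\eu}\Bigr)^N\le s(K_{n+1})\le\bigl(Cn\log^7n\bigr)^N .
$$
\end{theorem}

\begin{proof}
We begin with the lower bound.

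\begin{lemma}\label{free}
Any choice of total orders on the $n$-lines is induced by a separating rule.
\end{lemma}

\begin{proof}
Order $E$ so that $E_n$ comes last, and always examine the first available
edge. The run on $T$ has three phases. The first burns exactly the vertices
whose path to $0$ avoids $n$. The second examines edges out of $n$ until
$e_n(T)$ is accepted. The third burns the remaining vertices, and its choices
do not depend on the second phase. So for $j\ne n$ the set $F^0_j(T)$ is
constant on every $n$-line. For trees in different $n$-lines, the first
disagreement of their runs outside the second phase gives a separating vertex
$j\ne n$, as in Lemma \ref{burn}. We may therefore redefine $F^0_n$ by
arbitrary orders on the $n$-lines, and the rule remains separating.
\end{proof}

The $n$-lines of $K_{n+1}$ correspond to the $2(n+1)^{n-2}$ forests with roots
$0$ and $n$, so their average size is $(n+1)/2$. The convexity of $x\log x$
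gives
$$
s(K_{n+1})\ge\prod_L|L|!\ge\prod_L(|L|/\eu)^{|L|}
\ge\Bigl(\frac{n+1}{2\eu}\Bigr)^N .
$$

The next lemma extends Matou\v sek's upper bound for cubes \cite{Mat}. Fix a
burning rule $F^0$. Say that $S$ is \emph{earlier} than $T$ if the run on $S$
accepts at the first step where the two runs differ. This is a total order on
$\T_G$. If $T$ is earlier than $S$, then $F^0(S)$ contains
$F^0_j(T)\cup\{e_j(T)\}$ for some $j$. Hence every tree $S\ne T$ contained in
$T\cup F^0(T)$ is earlier than $T$. By Lemma \ref{line}, it follows that the
earlier trees adjacent to $T$ are exactly the trees $T^e$ with $e\in F^0(T)$.

\begin{lemma}\label{vc}
Let $\mathcal U$ be a set of pairs of adjacent trees, and let $u(T)$ be the
number of pairs in $\mathcal U$ whose later member is $T$. If $<_F$ is
prescribed on all adjacent pairs outside $\mathcal U$, then the number of
possible separating rules $F$ is at most
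$$
\prod_{T\in\T_G}(1+u(T))\le(1+|\mathcal U|/N)^N .
$$
\end{lemma}

\begin{proof}
We go through the trees in order. Suppose that $<_F$ is known on all adjacent
pairs of trees earlier than $T$. The comparisons of $T$ with earlier trees are
recorded by the set $F(T)\cap F^0(T)$, and membership in this set is
undetermined for at most $u(T)$ edges. We claim that for any distinct
$e,f\in F^0(T)$, one of the four values of $F(T)\cap\{e,f\}$ is excluded.

If $e$ and $f$ have the same tail, then $T^e$ and $T^f$ have been compared,
say $T^e<_FT^f$. Then $f\in F(T)$ implies $e\in F(T)$. If the tails differ,
then $S=(T^e)^f$ is a spanning tree by \eqref{box}, and it is earlier than
$T$. For $H=T\cup\{e,f\}$, the vector $\Theta^F_H(S)$ is known from the
comparisons of $S$ with $T^e$ and $T^f$. The requirement
$\Theta^F_H(T)\ne\Theta^F_H(S)$ excludes one value.

By the Sauer--Shelah lemma \cite{Sau}, a family of subsets of a $u$-element
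set that has at most three traces on every pair has at most $1+u$ members.
This gives the first bound. The second is the inequality of arithmetic and
geometric means.
\end{proof}

If $\mathcal U$ consists of all adjacent pairs, then $u(T)=|F^0(T)|$, and the
first assertion of the theorem follows from Lemma \ref{burn}. For $K_{n+1}$
that bound is about $n^{2N}$. To halve the exponent, we show that a small
amount of information about $F$ settles most comparisons.

Given a separating rule $F$, a tree $T$ and a set $A\subseteq E$, say that a
tree $S$ \emph{clashes} with $(T,A)$ if
$\Theta^F_H(S)=(|A_1\cap H|,\dots,|A_n\cap H|)$ for some $H\supseteq S\cup T$.

\begin{lemma}\label{near}
Let $F$ and $F'$ be separating, and suppose that at most $t$ trees clash with
$(T,F'(T))$ with respect to $F$. Then there is a tree $S$ such that
$e_j(S)=e_j(T)$ and $F_j(S)=F'_j(T)$ for all but at most $\log_2t$ vertices
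$j$.
\end{lemma}

\begin{proof}
Let $H$ contain $T$, and let it contain each other edge independently with
probability $1/2$. By (ii), there is always a tree $S\subseteq H$ with
$\Theta^F_H(S)=\Theta^{F'}_H(T)$, and this tree clashes with $(T,F'(T))$. So
some fixed $S$ has this property with probability at least $1/t$. The event in
question is the intersection over $j$ of the independent events
$$
e_j(S)\in H\quad\text{and}\quad|F_j(S)\cap H|=|F'_j(T)\cap H|.
$$
The $j$-th event has probability at most $1/2$ if $e_j(S)\ne e_j(T)$. The same
is true if $e_j(S)=e_j(T)$ and $F_j(S)\ne F'_j(T)$, as we see by conditioning
on all edges but one edge of the symmetric difference. The lemma follows.
\end{proof}

From now on $G=K_{n+1}$, so that $|E|=n^2$, and we may assume that $n$ is
large. Let $D(F,F')$ be the number of pairs $(T,j)$ with $F_j(T)\ne F'_j(T)$.
In the next lemma we classify rules by a small sample of their values, in the
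spirit of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{cover}
The separating rules can be divided into $\eu^{O(N)}$ classes so that
$D(F,F')=O(N\log^6n)$ for any two rules in the same class.
\end{lemma}

\begin{proof}
We divide the rules in two steps.

\vskip5pt
Step 1. Given $F$, let $R\subseteq\T_G$ contain each tree independently with
probability $n^{-2}$. Call $T$ \emph{wild} if, for some $A\subseteq E$, more
than $n^5$ trees clash with $(T,A)$ and none of them lies in $R\setminus\{T\}$.
A given tree is wild with probability at most $2^{n^2}\eu^{-n^3}\le n^{-2}$.
By Markov's inequality we can fix $R$ so that $|R|\le2N/n^2$ and at most $N/n$
trees are wild. Classify $F$ by the set $R$ and the restriction of $F$ to $R$.
There are at most $2^N\cdot2^{2N}$ classes.

Fix one class and one of its members $F^*$, and take clashes and wild trees
with respect to $F^*$. Let $F$ be any member of the class. A tree
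$S\in R\setminus\{T\}$ cannot clash with $(T,F(T))$, because $F^*(S)=F(S)$ and
every $\Theta^F_H$ is injective. So if $T$ is not wild, Lemma \ref{near}
applies with $t=n^5$. Put $r=\lceil5\log_2n\rceil$. We obtain a set $J$ of $r$
vertices and a tree $S$ that agrees with $T$ outside $J$, such that
$F_j(T)=F^*_j(S)$ for all $j\notin J$. For a given $T$ there are at most
$M=n^{2r}$ possible pairs $(J,S)$.

A \emph{sketch} is an $n$-tuple whose $j$-th entry is a subset of $E_j$ or a
blank. If $T$ is not wild, let $\mathcal L_T$ be the list of sketches obtained
from the pairs $(J,S)$ by taking $(F^*_1(S),\dots,F^*_n(S))$ and blanking the
entries in $J$. If $T$ is wild, let $\mathcal L_T$ consist of the entirely
blank sketch. These lists depend only on the class, and $|\mathcal L_T|\le M$.
For every $F$ in the class we can choose sketches
$\lambda_F(T)\in\mathcal L_T$ whose non-blank entries agree with $F(T)$.
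Together they have at most $(r+1)N$ blanks.

\vskip5pt
Step 2. Fix $F$ in the class. The \emph{$j$-neighbors} of $T$ are its
immediate predecessor and its immediate successor, when they exist, in the
order $<_F$ on its $j$-line. We claim that for every separating rule $F'$,
\begin{equation}\label{sandwich}
\text{if $F'_j=F_j$ at the $j$-neighbors of $T$, then $F'_j(T)=F_j(T)$.}
\end{equation}
If $T$ has a predecessor $P$, then $e_j(T)\notin F'_j(P)$. So $P<_{F'}T$, and
$F'_j(T)\supseteq F_j(P)\cup\{e_j(P)\}=F_j(T)$. If $T$ has a successor $Q$,
then $e_j(T)\in F'_j(Q)$. So $T<_{F'}Q$, and
$F'_j(T)\subseteq F_j(Q)\setminus\{e_j(T)\}=F_j(T)$. When a neighbor is
missing, the corresponding inclusion is trivial. This proves \eqref{sandwich}.

Call $(T,j)$ \emph{hidden} if the $j$-th entry of $\lambda_F(S)$ is blank for
some $j$-neighbor $S$ of $T$. At most $2(r+1)N$ pairs are hidden. An
\emph{error} of $\lambda\in\mathcal L_T$ is a vertex $j$ such that $(T,j)$ is
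not hidden and the $j$-th entry of $\lambda$ is neither blank nor $F_j(T)$.
Let $R'$ contain each tree independently with probability $p=r^{-2}$. Call an
error $j$ \emph{exposed} if all $j$-neighbors of $T$ lie in $R'$. For fixed
$T$ and different $j$ these events are independent, and each has probability
at least $p^2$.

Put $K=p^{-2}\log(Mn^2)=O(\log^6n)$. Call $T$ \emph{exceptional} if some
$\lambda\in\mathcal L_T$ has at least $K$ errors, none of them exposed. This
has probability at most $M\eu^{-p^2K}=n^{-2}$. So we can fix $R'$ with
$|R'|\le2pN$ for which at most $N/n$ trees are exceptional. Subdivide the
class according to the set $R'$ and the restriction of $\lambda_F$ to $R'$.
The number of subclasses is at most $2^NM^{2pN}=\eu^{O(N)}$.

Let $F'$ lie in the subclass of $F$. If $j$ were an exposed error of
$\lambda_{F'}(T)$, then $F'_j$ and $F_j$ would agree at the $j$-neighbors of
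$T$ but not at $T$, contrary to \eqref{sandwich}. So $\lambda_{F'}(T)$ has
fewer than $K$ errors unless $T$ is exceptional. Every pair $(T,j)$ with
$F_j(T)\ne F'_j(T)$ is hidden, or is a blank of $\lambda_{F'}$, or is an error
of $\lambda_{F'}$. Therefore $D(F,F')\le3(r+1)N+KN+N$.
\end{proof}

Now fix a class from Lemma \ref{cover} and a member $F^*$ of it. Choose $k\geq 1$
with $k=O(\log^6n)$ such that $D(F,F^*)\le kN$ for all $F$ in the class. Given
$F$, list each line in the order $<_{F^*}$, and cut it after every initial
segment that is also an initial segment for $<_F$. Call the pieces
\emph{blocks}. Trees in different blocks of a line compare in the same way
under $F$ and $F^*$. If $F_j(T)=F^*_j(T)$, then $T$ forms a block by itself in
its $j$-line. So the blocks with more than one member have total size at most
$kN$.

Call a block \emph{long} if it has at least $k\log n$ members. There are at
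most $N/\log n$ long blocks. Each is specified by its first tree, the vertex
$j$ and its length, for which there are at most $Nn^2$ possibilities. Hence
the number of possible collections of long blocks is at most
$(\eu n^2\log n)^{N/\log n}=\eu^{O(N)}$.

Fix such a collection. Let $\mathcal U$ consist of the pairs that lie in a
common long block and the pairs that are less than $k\log n$ apart in a line
ordered by $<_{F^*}$. Then $|\mathcal U|\le kNn+Nnk\log n$, and $<_F$ agrees
with $<_{F^*}$ outside $\mathcal U$. By Lemma \ref{vc}, at most
$(O(n\log^7n))^N$ rules $F$ remain. Multiplying by the numbers of classes and
of collections completes the proof of Theorem \ref{count}.
\end{proof}

\section{Stable bijections and the burning algorithm}\label{burning}

In this section $G=K_{n+1}$ and $N=(n+1)^{n-1}$. We count the bijections
obtained from the earlier constructions.

Call $z\in\{0,\dots,n\}$ a \emph{break} of a parking function $b$ of length
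$n$ if exactly $z$ entries of $b$ are at least $n-z$. A parking function with
break $z$ is given by a set $Q$ of $z$ positions, a parking function of length
$n-z$ outside $Q$, and a parking function of length $z$ on $Q$ to which $n-z$
is added. Moreover, $z+y$ is a break of $b$, for $y\ge0$, if and only if $y$ is
a break of the part outside $Q$.

\begin{theorem}\label{burncount}
The number of burning rules on $K_{n+1}$ is $n^{(\gamma+o(1))N}$, where
$\gamma=\eu^{1/\eu-1}$.
\end{theorem}

\begin{proof}
Consider the strategy of Lemma \ref{free}. Its first phase can end with any
subtree $t$ that contains $0$ and avoids $n$. There are
$\binom{n-1}z(n-z)^{n-z-2}$ such subtrees with $n-z$ vertices. For each $t$
separately we may examine the edges from $n$ to $t$ in any of $(n-z)!$ orders,
and different choices give different rules. For fixed $z$,
$$
\binom{n-1}z(n-z)^{n-z-2}\log\bigl((n-z)!\bigr)\sim\frac{\eu^{-z-1}}{z!}\,N\log n .
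$$
Since $\sum_{z\ge0}\eu^{-z-1}/z!=\gamma$, the lower bound follows.

For the upper bound we encode a strategy by a binary tree whose nodes are
subsets of $\T_G$. The root is $\T_G$. If a node $X$ has more than one member,
take the first step at which the runs on its members disagree. Label $X$ by
the edge $e$ examined at that step, and split $X$ into the trees that contain
$e$ and the trees that do not. Thus the nodes are the non-empty sets of trees
whose runs have a given beginning, and each node equals $\T_H$ for some $H$.
If the run on $T$ rejects $e$, then the run on $T^e$ agrees with it up to that
step and accepts $e$. So every rejection occurs at a split, and the labeled
binary tree determines the rule. Call a node \emph{large} if it has more than
$\log n$ members, and \emph{small} otherwise.

\begin{lemma}\label{labels}
The strategies with at most $\ell$ large nodes give at most $n^{\ell+o(N)}$
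rules.
\end{lemma}

\begin{proof}
Call a vertex \emph{variable} in a set of trees if its outgoing edge is not
the same in all of them. By (iii) and the paragraph before Lemma \ref{vc},
every member of a node $X=\T_H$ except one is adjacent to an earlier member.
Hence fewer than $|X|$ vertices are variable in $X$, and fewer than $2|X|$
edges lie in some but not all members. In particular, $X$ has fewer than
$2|X|$ possible labels.

We claim also that, given $X$ and $m$, there are at most $2mn$ possible labels
for which the smaller part has $m$ members. Let $B$ be the set of vertices
whose path to $0$ is the same in all trees of $X$. Let $W$ be the set of
vertices outside $B$ that have an edge of $H$ into $B$. Such an edge can be
substituted into any tree of $X$, so every vertex of $W$ is variable in $X$.
At the splitting step all burnt vertices lie in $B$, so the label goes out of
some $j\in W$. Let $Y$ be either part of the split, let $S\in Y$, and let $P$
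be the path from $j$ to $0$ in $S$. Consider $i\in W$.

Suppose that $i$ is not on $P$. In any tree of $X$, replace the edges out of
the vertices of $P$ by the edges of $P$. The result is a tree of $Y$ with the
same edge out of $i$, so $i$ is variable in $Y$. Suppose instead that $i$ is
on $P$, and is neither $j$ nor the last vertex of $P$ outside $B$.
Substituting into $S$ an edge of $H$ from $i$ to $B$ shows again that $i$ is
variable in $Y$. Hence $|Y|\ge|W|-1$. So $|W|\le m+1\le2m$, and the claim
follows.

There are at most $4^N$ shapes for a binary tree with $N$ leaves. Fix the
shape, and choose the labels starting from the root. A small node has at most
$2\log n$ choices. At most $N/\log n$ nodes split into two large parts, and
each of them has at most $n^2$ choices. Every other large node has at most
$2n\log n$ choices. The total is at most $(8\eu^2\log n)^Nn^\ell$.
\end{proof}

\begin{lemma}\label{large}
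Every strategy has at most $(\gamma+o(1))N$ large nodes, uniformly in the
strategy.
\end{lemma}

\begin{proof}
Fix an integer $Z$. For a parking function $b$, let $z$ be its largest break
not exceeding $Z$, and let $Q$ be the corresponding set of positions. Group
together the parking functions with the same $z$, the same $Q$ and the same
entries outside $Q$. Such a group has $(z+1)^{z-1}$ members.

Identify parking functions with trees by the bijection of the strategy, as in
Lemma \ref{burn}. A vertex of $Q$ can burn only after at least $n-z+1$ of its
edges have been examined, so all vertices outside $Q$ burn first. Hence the
runs on the members of a group agree up to the moment when only $z$ vertices
remain unburnt. This common beginning defines a node containing the group, and
it determines $Q$ and the entries outside $Q$. So different groups with the
same $z$ define disjoint nodes, of which at most $N/\log n$ are large. It
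follows that all but $o(N)$ trees lie in groups that are contained in small
nodes. The maximal small nodes partition $\T_G$, and they outnumber the large
nodes by one. So the number of large nodes is at most the number of groups
plus $o(N)$.

Let $a(m,y)$ be the number of parking functions of length $m$ with no break
among $1,\dots,y$. There are $\binom nza(n-z,Z-z)$ groups with a given $z$, so
$$
\sum_{z=0}^Z(z+1)^{z-1}\binom nz\,a(n-z,Z-z)=N .
$$
For fixed $z$ we have $\binom nz(n-z+1)^{n-z-1}/N\to\eu^{-z}/z!$. By induction
on $Z$, the limits $\alpha_y=\lim_ma(m,y)/(m+1)^{m-1}$ exist and satisfy
$$
\sum_{z=0}^Z\frac{(z+1)^{z-1}\eu^{-z}}{z!}\,\alpha_{Z-z}=1 .
$$
The sequence $\alpha_y$ is non-increasing. The classical identity
$\sum_{k\ge1}k^{k-1}\eu^{-k}/k!=1$ says that
$\sum_{z\ge0}(z+1)^{z-1}\eu^{-z}/z!=\eu$. So dominated convergence gives
$\alpha_y\to1/\eu$. As $n\to\infty$, the number of groups divided by $N$ tends
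to $\sum_{z\le Z}\alpha_{Z-z}\eu^{-z}/z!$. As $Z\to\infty$, this sum tends to
$\gamma$.
\end{proof}

Lemmas \ref{labels} and \ref{large} give the upper bound in Theorem
\ref{burncount}.
\end{proof}

Finally, we measure the gain for tree orders themselves. A \emph{vertex
strategy} is a burning strategy that works in rounds. In each round it selects
a burnt vertex that has not been selected before, and examines all available
edges into it. The choice functions of Kosti\'c and Yan give vertex
strategies, and they include the proper sets of tree orders
\cite[Section 3, Example 1]{KY}.

\begin{theorem}\label{ordercount}
On $K_{n+1}$, vertex strategies give $n^{o(N)}$ bijections, while separating
sets of tree orders give at least $n^{(1/2-o(1))N}$.
\end{theorem}

\begin{proof}
By a \emph{state} we mean the history at the start of a round. It has type
$(q,u)$ if $q$ burnt vertices are unselected and $u\ge1$ vertices are unburnt.
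The strategy then has $q$ choices that can affect the bijection. Exactly
$q(q+u)^{u-1}$ runs pass through such a state, and a run passes through at
most one state of each type. So there are at most $N/(q(q+u)^{u-1})$ states of
type $(q,u)$. For a given strategy, a state of type $(q,1)$ is also determined
by the unburnt vertex and the rounds in which the other vertices burned. So
there are at most $n(n-q)^{n-1}\le nN\eu^{-q/2}$ of these. Making the choices
round by round, we see that the logarithm of the number of bijections is at
most
$$
N\sum_{q,u\ge2}\frac{\log q}{q(q+u)^{u-1}}
+N\sum_{q\le4\log n}\frac{\log q}{q}
+nN\sum_{q>4\log n}\eu^{-q/2}\log q .
$$
This is $O(N(\log\log n)^2)$, which proves the first assertion.

For the second we reverse comparisons along a matching, as Matou\v sek
\cite{Mat} does in the cube. Consider the vertex strategy that selects
vertices in the order in which they burn, and examines the edges into each by
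increasing tail. Let $\pi(T)$ be the order of burning, with positions
$0,\dots,n$. The rule of this set of tree orders is the burning rule of the
strategy. The entry $b_j$ is the position of the parent of $j$, and $\pi(T)$
sorts the non-root vertices lexicographically by $(b_j,j)$.

Call an even number $p\le n-2$ \emph{free} for $b$ if exactly one entry $b_j$
lies in $\{p,p+1\}$ and more than $p$ entries are less than $p$. Switching this
entry between $p$ and $p+1$ gives a parking function with the same vertex
order and the same free numbers. These switches commute, so they partition
$\PF_G$, and hence $\T_G$, into cubes.

Consider an edge $\{T,T'\}$ of such a cube, with $b_j=p$ for $T$ and $b_j=p+1$
for $T'$. Let $x$ and $y$ be the vertices in positions $p$ and $p+1$. The
vertex $j$ comes after both, and it is the only vertex whose parent is $x$ or
$y$. So we may exchange $x$ and $y$ in both $\pi(T)$ and $\pi(T')$, and the
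sets $F_i(T)=F_i(T')$ with $i\ne j$ do not change. Let $A$ be the set of edges
from $j$ to the vertices in positions less than $p$. The pair
$(F_j(T),F_j(T'))$ changes from $(A,\,A\cup\{(j,x)\})$ to
$(A\cup\{(j,y)\},\,A)$.

Say that a tree $S$ \emph{serves} $H$ if $S\subseteq H$ and
$F(S)\cap H=\emptyset$. Both before and after the exchange, no subgraph is
served by both $T$ and $T'$. In both cases, the subgraphs served by one of
them are those that contain $T\cap T'$, avoid $A$ and the sets $F_i(T)$ with
$i\ne j$, and contain $(j,x)$ or $(j,y)$. So condition (iii) is preserved,
while the parking functions of $T$ and $T'$ are interchanged. We may do this
along all edges of any matching in the cubes, and different matchings give
different bijections.

It remains to count the matchings. In a uniformly random sequence in
$\{0,\dots,n-1\}^n$, the expected number of even $p\le n-2$ with exactly one
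entry in $\{p,p+1\}$ is $(\eu^{-2}+o(1))n$. Changing one entry changes this
number by at most $2$. By the bounded differences inequality \cite{McD}, it is
less than $n/8$ with probability $\eu^{-\Omega(n)}$. The same holds for a
random parking function, since these make up at least a fraction $1/n$ of all
sequences. Such a $p$ is free unless $n-p$ is a break. By Abel's identity, the
average number of breaks is
$$
\frac1N\sum_{z=0}^n\binom nz(z+1)^{z-1}(n-z+1)^{n-z-1}
=\frac{2(n+2)^{n-1}}{N}\le2\eu .
$$
So all but $o(N)$ trees lie in cubes of dimension at least $n/10$. By van der
Waerden's permanent inequality, proved by Egorychev \cite{Ego} and Falikman,
an $m$-regular bipartite graph on $2v$ vertices has at least $(m/\eu)^v$
perfect matchings. We obtain at least $(n/(10\eu))^{(1/2-o(1))N}$ bijections.
\end{proof}

By Theorems \ref{count} and \ref{ordercount}, the number of bijections given
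by separating sets of tree orders lies between $n^{(1/2-o(1))N}$ and
$n^{(1+o(1))N}$. We have not determined the constant in this exponent.

\end{document}
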